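\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremBM}{Theorem BM}
\newcommand{\eps}{\varepsilon}
\newcommand{\stage}[1]{\bigskip\noindent{\it #1}\par\nopagebreak\medskip}
\numberwithin{equation}{section}

\title{On powers of real numbers close to $1$: a proof by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bugeaud and Moshchevitin found arbitrarily small $\eps>0$ for which
no power $(1+\eps)^n$, $n\ge1$, comes within
$2^{-17}\eps|\log\eps|^{-1}$ of an integer. We give a short
elementary proof, with $2^{-8}$ in place of $2^{-17}$. It consists in
halving an interval repeatedly and keeping the lighter half, for a
weight of the kind used by Miller and by Rosenfeld and Shen. A variant
gives the accompanying statement on Hausdorff dimension.
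\end{abstract}

\section{Introduction}

We write $\|x\|$ for the distance from a real number $x$ to
$\mathbb Z$. By a theorem of Koksma \cite{Ko} from 1935, the numbers
$\alpha>1$ whose powers fail to be uniformly distributed modulo $1$
form a set of Lebesgue measure zero. It contains the set $E$ of those
$\alpha>1$ whose powers are not even dense modulo $1$. Vijayaraghavan
\cite{Vi} proved in 1948 that $E$ nevertheless has uncountably many
points in every open subinterval of $(1,\infty)$.

How far from the integers can all the powers of $1+\eps$ stay when
$\eps$ is small? The first power shows that the answer is at most
$\eps$. Bugeaud and Moshchevitin \cite{BM} observed that
Vijayaraghavan's argument achieves $\eps^{2/\eps}$ for suitable
$\eps$, and they closed this gap up to a logarithm.

\begin{theoremBM}
The inequality
$$
\inf_{n\ge1}\|(1+\eps)^n\|>2^{-17}\,\eps\,|\log\eps|^{-1}
$$
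has positive solutions $\eps$ as close to $0$ as one wishes.
\end{theoremBM}

Their proof, the only one we know of, adapts the method by which Peres
and Schlag \cite{PS} bounded $\|t_nx\|$ from below for a lacunary
sequence $(t_n)$ and a suitable $x$. The adaptation is delicate,
because the intervals on which $\|x^n\|$ is small have very unequal
lengths. It uses dyadic coverings whose mesh is defined recursively,
an approximate independence estimate, and a two-part induction on
measures whose first steps are checked separately.

For the linear problem, Rosenfeld and Shen \cite{RS} have since
replaced the Peres--Schlag method by a simple strategy in a game on a
tree, based on weights introduced by Miller \cite{Mi}. They do not
treat the maps $x\mapsto x^n$. The purpose of this note is to show
that such weights prove Theorem BM as well, without any of the
apparatus listed above.

\section{Main results}

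We prove Theorem BM in the following form.

\begin{theorem}
Let $q$ and $L$ be positive integers with $8qL\le2^L$. Then some
$\alpha$ in $[1+1/q,\,1+2/q]$ satisfies
\begin{equation}\label{main}
\|\alpha^n\|\ge2^{-L-3}\qquad\text{for all } n\ge1.
\end{equation}
Consequently, the inequality
$$
\inf_{n\ge1}\|(1+\eps)^n\|>2^{-8}\,\eps\,|\log\eps|^{-1}
$$
has positive solutions $\eps$ as close to $0$ as one wishes.
\end{theorem}

Only the constant is improved; the logarithm remains. The proof, in
Section 3, relies on no outside result.

The rule for choosing a half is, up to normalization, the strategy of
\cite[Theorem 1]{RS}. Exponential weights of this kind go back at
least to Erd\H os and Selfridge \cite{ES}. In \cite{RS} one also
finds the idea of treating each constraint at a scale where it
excludes a single short interval. For a linear map this scale is known
in advance, whereas for $x^n$ it depends strongly on $x$. What we add
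is to let the construction determine it: the exponent $n$ is treated
when the derivative of $x^n$ at the left end of the \emph{current}
interval, multiplied by the length of that interval, lies in
$[1/4,1/2)$. At that moment $x^n$ is nearly linear on the interval, so
the unequal lengths met in \cite{BM} never appear. We also record an
excluded interval simply by its two endpoints, which makes dyadic
coverings unnecessary.

Applying the rule only from time to time gives a metrical statement,
a proof of which is sketched in \cite{BM} for the intervals
$(1+\eps,1+2\eps)$ with $\eps$ small.

\begin{theorem}
Let $J\subset(1,3]$ be an interval of positive length. As $\delta$
decreases to $0$, the Hausdorff dimension of
$$
\{\alpha\in J:\ \|\alpha^n\|\ge\delta\ \text{for all } n\ge1\}
$$
tends to $1$.
\end{theorem}

In particular $E$ has Hausdorff dimension $1$. This last fact is known
from \cite{BM} and from earlier work of Pollington; see the
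introduction of \cite{BLR}.

\section{Proof of Theorem 1}

Put $\delta=2^{-L-3}$. The hypothesis implies that $L\ge2$ and
\begin{equation}\label{delta}
\delta\le\frac1{64q}.
\end{equation}
We shall choose half-open intervals
$$
I_k=[a_k,\,a_k+\ell_k),\qquad \ell_k=2^{-k}/q,\qquad a_0=1+1/q,
$$
where $I_{k+1}$ is the left or the right half of $I_k$. The
non-decreasing sequence $(a_k)$ has a limit $\alpha$, which lies in
the closure of every $I_k$.

The exponents $n<q/4$ satisfy \eqref{main} automatically, since for
them
$$
1+1/q\le\alpha^n\le e^{2n/q}<e^{1/2}<5/3 .
$$

\stage{1. Due exponents.}

Say that the exponent $n$ is \emph{due at step $k$} if
$$
\frac14\le s_k(n)<\frac12,\qquad\text{where}\quad
s_k(n)=n\,a_k^{\,n-1}\ell_k .
$$

\begin{lemma}
However the halves are chosen, the following hold.
\begin{enumerate}
\item[\rm(i)] Every $n\ge q/4$ is due at some step.
\item[\rm(ii)] At most $q$ exponents are due at each step.
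\item[\rm(iii)] If $n$ is due at step $k$, then
$D_{k,n}=\{x\in I_k:\|x^n\|<\delta\}$ is empty or is an interval of
length at most $\ell_{k+L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $s_0(n)\ge n/q\ge1/4$, and $s_k(n)\to0$ as $k\to\infty$.
For the last $k$ with $s_k(n)\ge1/4$, we get
$s_k(n)\le2s_{k+1}(n)<1/2$.

(ii) If $n'\ge n+q$, then $s_k(n')\ge(1+1/q)^q s_k(n)\ge2s_k(n)$, so
$n$ and $n'$ are not both due at step $k$.

(iii) Since $n\ell_k\le s_k(n)<1/2$, every $x$ in $I_k$ satisfies
$1\le(x/a_k)^{n-1}\le e^{n\ell_k}<5/3$, and hence
$$
\frac1{4\ell_k}\le nx^{n-1}\le\frac5{6\ell_k}.
$$
By the upper bound, the image of $I_k$ under $x\mapsto x^n$ has length
at most $5/6<1-2\delta$, so it comes within $\delta$ of at most one
integer. Thus $D_{k,n}$ is empty or an interval. By the lower bound,
its length is at most $2\delta\cdot4\ell_k=\ell_{k+L}$.
\end{proof}

\stage{2. Keeping the lighter half.}

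Put $\rho=2(1-1/L)$. We place weighted tokens on the real line,
starting with none. Step $k$, for $k=0,1,2,\ldots$, consists of three
operations.
\begin{enumerate}
\item[(a)] For each $n$ due at step $k$ with $D_{k,n}$ non-empty,
place a token of weight $1$ at each endpoint of $D_{k,n}$.
\item[(b)] Take for $I_{k+1}$ the half of $I_k$ carrying the smaller
total weight (the left half in case of a tie).
\item[(c)] Discard the tokens outside $I_{k+1}$, and multiply the
weights of the others by $\rho$.
\end{enumerate}
Let $W_k$ be the total weight at the beginning of step $k$. Then
$W_0=0$ and, by Lemma 1(ii),
$$
W_{k+1}\le(1-1/L)(W_k+2q).
$$
By induction, $W_k<2qL$ for every $k$. On the other hand, a token
placed at step $k$ and lying in $I_{k+L}$ would by itself contribute
$$
\rho^L=2^L(1-1/L)^L\ge2^L/4\ge2qL
$$
to $W_{k+L}$. Therefore
\begin{equation}\label{gone}
\text{no token placed at step $k$ lies in $I_{k+L}$.}
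\end{equation}

\stage{3. Conclusion.}

Let $n\ge q/4$, and let $k$ be a step at which $n$ is due. Suppose
that $I_{k+L}$ meets $D_{k,n}$. By \eqref{gone}, the endpoints
$u\le v$ of $D_{k,n}$ then satisfy $u<a_{k+L}$ and
$v\ge a_{k+L}+\ell_{k+L}$, contrary to Lemma 1(iii). Hence
$\|x^n\|\ge\delta$ on $I_{k+L}$ and, by continuity, at $x=\alpha$.
This proves \eqref{main}.

Finally, let $L\ge64$ be a power of $2$ and take $q=2^L/(8L)$. The
number $\eps=\alpha-1$ satisfies $0<\eps\le16L\,2^{-L}<e^{-L/2}$, so
that
$$
2^{-8}\,\eps\,|\log\eps|^{-1}
<2^{-8}\cdot16L\,2^{-L}\cdot\frac2L=2^{-L-3}.
$$
Since $L$ can be arbitrarily large, the second assertion follows. \qed

\section{Proof of Theorem 2}

After shrinking $J$, we may assume that $J\subset[1+1/q,1+2/q]$ for a
positive integer $q$. Let $T\ge2$ be an integer, put
$\rho=(3/2)^{1/T}$, choose an integer $L$ with $\rho^L>12qT$, and put
$\delta=2^{-L-3}$. Then \eqref{delta} holds, so Lemma 1 and the
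treatment of the exponents $n<q/4$ remain valid.

Run the construction of Section 3 with this $\rho$, but obey rule (b)
only when $T$ divides $k+1$. At the other steps, choose the half by
independent tosses of a fair coin. For $j\ge0$ we now have
$$
W_{(j+1)T}\le\frac{\rho^T}2\,(W_{jT}+2qT)=\frac34\,(W_{jT}+2qT).
$$
Hence $W_{jT}\le6qT$ for all $j$, and
$W_k\le\rho^T(6qT+2qT)=12qT<\rho^L$ for all $k$. Thus \eqref{gone}
holds, and with it \eqref{main}, whatever the outcome of the tosses.

Let $\mu$ be the distribution of $\alpha$. The first $T-1$ choices are
random, so $\mu(J)>0$ if $T$ is large enough. Each of the $2^k$
candidates for $I_k$ occurs with probability at most $2^{-k(1-1/T)}$.
An interval $U$ of length $|U|\in[\ell_{k+1},\ell_k)$ meets the
closures of at most two candidates, whence
$$
\mu(U)\le2\,(2q|U|)^{1-1/T}.
$$
The mass distribution principle \cite[Chapter 4]{Fa} states that, if a
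finite measure satisfies $\mu(U)\le C|U|^s$ for all sufficiently short
intervals $U$, then every Borel set of positive measure has Hausdorff
dimension at least $s$. The set in Theorem 2 therefore has dimension
at least $1-1/T$, for this $\delta$ and for all smaller ones. Letting
$T$ tend to infinity completes the proof. \qed

\end{document}
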